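# Calderón couples in complex interpolation scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when two spaces $[A_0,A_1]_\alpha$ and $[A_0,A_1]_\beta$, $0<\alpha<\beta<1$, form a uniform Calderón couple. The Banach couple $(A_0,A_1)$ is arbitrary. We show that both spaces must be spaces of the real method, with parameters satisfying Kalton's shift property, up to a factor $C^{\log^*N}$ on any $N$ dyadic scales. Conversely, these two conditions produce the required operators. The iterated logarithm is sharp, even when both spaces are isomorphic to Hilbert space.

## 1. Introduction

Let $(X,Y)$ be a Banach couple, with K-functional
$$K(t,f;X,Y)=\inf\{\|x\|_X+t\|y\|_Y: f=x+y\}.$$
It is a *uniform Calderón couple with constant $\kappa$* if, whenever $K(t,g)\le K(t,f)$ for all $t$, some linear operator of norm at most $\kappa$ on both $X$ and $Y$ maps $f$ to $g$. The K-functional then describes all interpolation spaces of the couple [2].

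The first example was $(L_1,L_\infty)$, due to Calderón [5] and Mityagin [14]. Sparr [16] added all couples of weighted $L_p$-spaces. Outside the class of lattices, the main general source of examples is the real method. Two Lions–Peetre spaces of the same couple form a Calderón couple, and there are extensions to general parameters; see Cwikel [8], Dmitriev and Ovchinnikov [10] and Nilsson [15].

Converse results have mostly required a lattice structure. Kalton [11] proved that an exponentially separated Calderón couple of sequence lattices has certain shift properties, and deduced a classification for large classes of rearrangement-invariant spaces. Weighted lattices are treated in [9]. For general couples, Cwikel observed that the complex interpolation spaces of a Calderón couple are K-monotone and conjectured the converse. Mastyło and Ovchinnikov [13] studied this condition and disproved the conjecture. The papers [11] and [13] are the closest to the present one.

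Our purpose is to extend Kalton's classification to arbitrary Banach spaces. We assume only that the couple lies inside a complex scale, so that it has the form $(X_\alpha,X_\beta)$, where $X_\theta=[A_0,A_1]_\theta$ and $0<\alpha<\beta<1$. Cwikel's observation concerns the spaces strictly between $X_\alpha$ and $X_\beta$. The problem is to identify these two spaces themselves.

We now state the results. To each $X_\theta$ we attach a sequence lattice $E_\theta$, and to each set $I$ of dyadic scales we attach two constants. The constant $D(I)$ measures how far $X_\alpha$ and $X_\beta$ are, on $I$, from the real interpolation spaces with parameters $E_\alpha$ and $E_\beta$. The constant $\sigma(I)$ is Kalton's shift constant for $(E_\alpha,E_\beta)$ on $I$.

The main result is Theorem 5.2. If $(X_\alpha,X_\beta)$ is a uniform Calderón couple, then
$$D(I),\ \sigma(I)\le C^{1+\log^*|I|}.$$
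Here $\log^*N$ is the number of times the logarithm must be applied to $N$ to reach a number at most $1$. Conversely, for elements living on $I$, the Calderón property holds with constant $CD(I)^2\sigma(I)$. Thus, up to the iterated logarithm, every uniform Calderón couple inside a complex scale arises from one of Kalton's sequence couples by the real method. Along a subsequence of scales the parameters are asymptotically weighted $\ell_p$-spaces, with no loss (Corollary 5.3).

This is not an exact equivalence, and the exact version is false. In Section 6 we construct a scale in which $X_\theta$ is a weighted $\ell_2$-space for every $\theta\ge\alpha$, although $D(I)\ge c\,2^{\log^*|I|}$ for arbitrarily large sets $I$. We make no claim about couples, such as $(L_1,L_\infty)$, that lie at the ends of their scale.

We close with notation. Scalars are complex, $\log$ has base $2$, and $A_0\cap A_1\ne\{0\}$. We write $\|\cdot\|_\theta$ for the norm of $X_\theta$ and of operators on it. For $k\in\mathbb Z$ put
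$$K_k(x)=K(2^k,x;A_0,A_1),\qquad J_k(y)=\max(\|y\|_{A_0},2^k\|y\|_{A_1}),\qquad B_k=\{y:J_k(y)\le1\}.$$
We use the standard inequalities [1]
$$\|y\|_\theta\le2^{-k\theta}J_k(y),\qquad K_k(x)\le2^{k\theta}\|x\|_\theta,\qquad K_l(y)\le\min(1,2^{l-k})J_k(y).\tag{1}$$
We also use the reiteration theorem [4], [7]: for $0\le a<b\le1$ and $0<\eta<1$, one has $[X_a,X_b]_\eta=X_{(1-\eta)a+\eta b}$ with equality of norms.

The numbers $\alpha,\beta$ are fixed. Without a subscript, $K(t,x)$ denotes the K-functional of $(X_\alpha,X_\beta)$. With $t_k=2^{k(\beta-\alpha)}$, (1) gives
$$K_k(x)\le2^{k\alpha}K(t_k,x).\tag{2}$$
Constants implicit in $\lesssim$ and $\approx$ depend only on $\alpha$, $\beta$ and, when it is present, $\kappa$.

## 2. The sequence spaces of a scale

A couple need not have vectors at every scale. Put
$$\omega_k=\sup\{K_k(y):y\in B_k\},\qquad \Gamma=\{k\in\mathbb Z:\omega_k>2^{-10}\}.$$
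We first show that the scales outside $\Gamma$ can be ignored.

**Lemma 2.1.** *The set $\Gamma$ is nonempty. If $p<q$ and no point of $\Gamma$ lies strictly between them, then each $x\in A_0+A_1$ can be written as $x'+x''$ with*
$$\|x'\|_{A_0}\le CK_p(x),\qquad 2^q\|x''\|_{A_1}\le CK_q(x),$$
*where $C$ is absolute.*

*Proof.* Let $r\ge1$. Take nearly optimal decompositions $x=x_0+x_1$ for $K_{k-r}$ and $x=z_0+z_1$ for $K_{k+r}$. Then $y=z_0-x_0=x_1-z_1$ satisfies $J_k(y)\le2^{r+1}K_k(x)$, and $x=x_0+y+z_1$. Hence
$$(1-2^{r+1}\omega_k)K_k(x)\le K_{k-r}(x)+2^{-r}K_{k+r}(x).\tag{3}$$
Taking $r=6$, we see that $f(l)=2^{-l/2}K_l(x)$ satisfies
$$f(l)\le\tfrac12\max(f(l-6),f(l+6))\qquad(l\notin\Gamma).$$
If $x\in B_k$ then $f\le2^{-k/2}$ everywhere. Iteration gives $\omega_k\le2^{-\operatorname{dist}(k,\Gamma)/6}$. In particular $\Gamma\ne\emptyset$.

Now fix $x\ne0$ and write $K_k$ for $K_k(x)$. For $p\le k\le q$ put
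$$d_k=\min(k-p,q-k),\qquad r_k=\lfloor d_k/18\rfloor,\qquad \varepsilon_k=2^{-r_k}.$$
Call $k$ *deep* if $d_k\ge d$. Here $d\ge18$ is an absolute constant, chosen so that the sum of $\varepsilon_k$ over deep $k$ is at most $1/5$. For deep $k$ we have $\omega_k\le\varepsilon_k^3$, so (3) gives
$$(1-\varepsilon_k)K_k\le K_{k-r_k}+\varepsilon_kK_{k+r_k}.$$
With sums taken over deep $l$, define
$$H(k)=\Big(1+5\sum_{l\le k}\varepsilon_l\Big)K_p+\Big(1+5\sum_{l\ge k}\varepsilon_l\Big)2^{k-q}K_q.$$
Both brackets lie in $[1,2]$. For deep $k$, the first drops by at least $5\varepsilon_k$ on passing to $k-r_k$, and the second does so on passing to $k+r_k$. Therefore
$$H(k-r_k)+\varepsilon_kH(k+r_k)<(1-\varepsilon_k)H(k).$$
So the maximum of $K_k/H(k)$ on $[p,q]$ is not attained at a deep point. At the other points this ratio is at most $2^d$. Thus
$$K_k\le2^{d+1}(K_p+2^{k-q}K_q)\qquad(p\le k\le q).$$
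Since $2^{p-q}K_q\le K_p\le K_q$, for some $k\in[p,q]$ the two terms on the right agree within a factor $2$. A nearly optimal decomposition for this $K_k$ has the required properties. ∎

**Lemma 2.2.** *There is an absolute constant $C_0$ such that every $x\in X_\alpha+X_\beta$ has a representation*
$$x=\sum_{k\in\Gamma}x_k,\qquad J_k(x_k)\le C_0K_k(x),$$
*converging absolutely in $A_0+A_1$.*

*Proof.* We use only that $K_k(x)=O(2^{k\alpha}+2^{k\beta})$. If $\Gamma$ has a first or last point, adjoin an auxiliary point beyond it. For consecutive points $p<q$ of the resulting set, write $x=x'_{p,q}+x''_{p,q}$ by Lemma 2.1. If $k\in\Gamma$ has neighbours $p<k<q$, put
$$x_k=x'_{k,q}-x'_{p,k}=x''_{p,k}-x''_{k,q}.$$
Then $J_k(x_k)\le2CK_k(x)$. The series telescopes to $x-z$, where $z$ is the sum of the end terms belonging to the auxiliary points.

If these points are remote enough, then $K_k(z)\le\frac12K_k(x)$ for all $k\in\Gamma$. By (1), $z$ satisfies the same growth condition as $x$. We repeat the construction with $z$ and sum the resulting geometric series. ∎

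We say that $x$ *lives on* $I\subset\Gamma$ if it has such a representation with $x_k=0$ outside $I$. Every element of $X_\alpha+X_\beta$ lives on $\Gamma$.

For a scalar sequence $a$ on $\mathbb Z$, define
$$|a|_\theta=\sup\Big\{\Big\|\sum_{k\in F}a(k)y_k\Big\|_\theta: F\text{ finite},\ y_k\in B_k\Big\}.$$
This is a lattice norm with the Fatou property. Let $E_\theta(I)$ be the corresponding Köthe sequence space on $I$, and let $|\cdot|'_\theta$ be the Köthe dual norm. For $a$ supported on $\Gamma$, (1) gives
$$2^{-10}\sup_k2^{-k\theta}|a(k)|\le|a|_\theta\le\sum_k2^{-k\theta}|a(k)|.\tag{4}$$
Thus $(E_\alpha(\Gamma),E_\beta(\Gamma))$ is exponentially separated in the sense of [11].

For $I\subset\mathbb Z$, let $D(I)$ be the least $D\in[1,\infty]$ such that
$$\big|(K_k(x))_{k\in I}\big|_\theta\le D\|x\|_\theta\qquad(x\in X_\theta,\ \theta=\alpha,\beta).$$
Put $D(N)=\sup_{|I|\le N}D(I)$.

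By Lemma 2.2, the reverse inequality $\|x\|_\theta\le C_0|(K_k(x))_{k\in\Gamma}|_\theta$ always holds on the dense subspace $A_0\cap A_1$. So $D(\Gamma)<\infty$ means that $X_\alpha$ and $X_\beta$ are normed by the real method, with parameters $E_\alpha(\Gamma)$ and $E_\beta(\Gamma)$.

## 3. Comparison of the complex and real methods

An *elementary operator on $I$* is a finite sum
$$Tx=\sum_{k\in I}u_k(x)y_k,$$
where $y_k\in B_k$ and $u_k$ is a linear functional with $|u_k|\le K_k$. Operators of this kind go back to Cwikel [6].

By the Hahn–Banach theorem, $D(I)$ is the least constant $D\ge1$ that bounds all elementary operators on $I$, on both $X_\alpha$ and $X_\beta$. By (1),
$$\|T\|_\theta\le|I|\qquad(0\le\theta\le1).\tag{5}$$

**Proposition 3.1.** *Suppose $(X_\alpha,X_\beta)$ is a uniform Calderón couple with constant $\kappa$. Let $N\ge2$, $|I|\le N$ and $L=\lceil2\log^2N\rceil$. If any $L$ consecutive integers include at most $n$ points of $I$, then*
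$$D(I)\le C_1D(n),$$
*where $C_1$ depends only on $\alpha,\beta,\kappa$.*

*Proof.* Put $\varepsilon=1/\log N$. By (5) we may assume that $N$ is so large that $\varepsilon\le(\beta-\alpha)/2$. Let $T$ be elementary on $I$. We first estimate $T$ on $X_\theta$, for $\theta=\alpha+\varepsilon$ and $\theta=\beta-\varepsilon$.

Let $\|x\|_\theta=1$, and put
$$I'=\{k\in I:|u_k(x)|\ge2^{k\theta}/N\},\qquad y=\sum_{k\in I'}u_k(x)y_k.$$
Then $\|Tx-y\|_\theta\le1$. By (2),
$$K(t_k,x)\ge2^{k(\theta-\alpha)}/N\qquad(k\in I').\tag{6}$$

Fix $t>0$. Let $p$ be the last point of $I'$ with $t_p\le t$, and let $q$ be the first with $t_q>t$. If either does not exist, the corresponding sums below are empty. We have $|u_k(x)|\le2^{k\theta}$ and $2^{-\varepsilon L}\le N^{-2}$.

By (6), the terms of $y$ with $k\le p-L$ have total $X_\alpha$-norm at most
$$N2^{(p-L)(\theta-\alpha)}\le2^{p(\theta-\alpha)}/N\le K(t_p,x)\le K(t,x).$$
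The terms with $k\ge q+L$ have total $X_\beta$-norm at most
$$N2^{(q+L)(\theta-\beta)}\le2^{q(\theta-\beta)}/N\le K(t_q,x)/t_q\le K(t,x)/t.$$
The remaining terms have indices in $(p-L,p]$ or $[q,q+L)$. They form the images of $x$ under two elementary operators, each with at most $n$ terms. Consequently
$$K(t,y)\le(2+2D(n))K(t,x)\qquad(t>0).$$

The Calderón property gives an operator taking $x$ to $y$, of norm at most $4\kappa D(n)$ on $X_\alpha$ and $X_\beta$. By reiteration the same bound holds on $X_\theta$. Hence $\|T\|_\theta\le5\kappa D(n)$.

Finally, interpolate between $X_0$ and $X_{\alpha+\varepsilon}$, using (5) on $X_0$. Since $N^\varepsilon=2$,
$$\|T\|_\alpha\le N^{\varepsilon/(\alpha+\varepsilon)}\,5\kappa D(n)\le2^{1/\alpha}\,5\kappa D(n).$$
Interpolation between $X_{\beta-\varepsilon}$ and $X_1$ likewise gives $\|T\|_\beta\le2^{1/(1-\beta)}\,5\kappa D(n)$. ∎

**Theorem 3.2.** *If $(X_\alpha,X_\beta)$ is a uniform Calderón couple with constant $\kappa$, then $D(N)\le C^{1+\log^*N}$, where $C$ depends only on $\alpha,\beta,\kappa$.*

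*Proof.* Taking $n=L$ in Proposition 3.1 gives $D(N)\le C_1D(\lceil2\log^2N\rceil)$. Two applications give $D(N)\le C_1^2D(\lfloor\log N\rfloor)$ whenever $N$ exceeds an absolute constant. Iterate, and use (5) for small $N$. ∎

The theorem has a consequence that does not mention the lattices $E_\theta$.

**Corollary 3.3.** *Under the same hypothesis, let $\theta\in\{\alpha,\beta\}$, $x\in X_\theta$ and $y\in A_0\cap A_1$. Suppose that $K_k(y)\le K_k(x)$ for all $k$, and that $J_m(y)\le RK_m(y)$ for some $m$ and some $R\ge2$. Then*
$$\|y\|_\theta\le C^{\log^*R}\|x\|_\theta.$$

*Proof.* Expand $y=\sum y_k$ by Lemma 2.2. By (1),
$$\|y_k\|_\theta\le C_0R\|x\|_\theta\min\big(2^{-(k-m)\theta},2^{(k-m)(1-\theta)}\big).$$
So the terms outside a set $I$ of $O(\log R)$ indices have total norm at most $\|x\|_\theta$. The sum over $I$ has norm at most $C_0D(I)\|x\|_\theta$. ∎

## 4. The shift property

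For finitely supported sequences, write $a<b$ if the support of $a$ precedes that of $b$. Let $I\subset\Gamma$. Consider finite families of nonnegative, finitely supported sequences $a_i,b_i$ on $I$ satisfying one of the following conditions:

- **(R)** $a_1<b_1<a_2<b_2<\cdots$, and $|b_i|_\alpha\le|a_i|_\alpha$ for all $i$.
- **(L)** $b_1<a_1<b_2<a_2<\cdots$, and $|b_i|_\beta\le|a_i|_\beta$ for all $i$.

Let $\sigma(I)$ be the least $\sigma\in[1,\infty]$ such that all these families satisfy
$$\Big|\sum b_i\Big|_\theta\le\sigma\Big|\sum a_i\Big|_\theta\qquad(\theta=\alpha,\beta).$$

In case (R), let $a_i^*\ge0$ be supported on $\operatorname{supp}a_i$, with $\langle a_i,a_i^*\rangle=1$ and $|a_i^*|'_\alpha=1/|a_i|_\alpha$. Then the positive operator
$$z\mapsto\sum_i\langle z,a_i^*\rangle b_i\tag{7}$$
takes $a_i$ to $b_i$ and has norm at most $\sigma(I)$ on both spaces. To see this, apply the definition to the restrictions of $|z|$ to the supports of the $a_i$. Case (L) is the same, with $\beta$ in place of $\alpha$. Thus $\sigma(I)<\infty$ is exactly the shift property (SP) of [11, §3] for the pair $(E_\alpha(I),E_\beta(I))$.

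The next proof adapts the lacunary sums used in [11, Theorem 4.2].

**Proposition 4.1.** *If $(X_\alpha,X_\beta)$ is a uniform Calderón couple, then $\sigma(I)\lesssim D(I)^3$ for every $I\subset\Gamma$.*

*Proof.* Interchanging $A_0$ and $A_1$ reverses the order of the scales and, after a change of weight, turns (L) into (R). So consider a family satisfying (R). Fix $\theta\in\{\alpha,\beta\}$, suppose $d=D(I)<\infty$, and put
$$F_i=\operatorname{supp}a_i,\qquad G_i=\operatorname{supp}b_i,\qquad W_i=F_i\cup G_i,\qquad\lambda_i=|a_i|_\alpha.$$
Choose $v\ge0$, supported on $\bigcup G_i$, with $|v|'_\theta\le1$ and $\langle\sum b_i,v\rangle=|\sum b_i|_\theta$. Put $\nu_i=|v1_{G_i}|'_\alpha$. It suffices to prove
$$\sum\lambda_i\nu_i\lesssim d^3\Big|\sum a_i\Big|_\theta.\tag{8}$$
We discard the indices with $\lambda_i\nu_i=0$.

We first transfer sequences to the couple. For $k\in I$, choose $y_k\in B_k$ and a functional $u_k$ with $|u_k|\le K_k$ and $u_k(y_k)\ge c:=2^{-10}$. Suppose $a,w\ge0$ are supported on a finite set $F\subset I$, and $|a|_\alpha=|w|'_\alpha=\langle a,w\rangle=1$. By averaging, there are signs $\epsilon_k$ for which
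$$Z=\sum\epsilon_ka(k)y_k,\qquad U=\sum\epsilon_kw(k)u_k$$
satisfy $\operatorname{Re}U(Z)\ge c$. By (4), $a(k)\lesssim2^{k\alpha}$ and $w(k)\le2^{-k\alpha}$. Hence
$$\|Z\|_\alpha\le1,\quad\|Z\|_\beta\lesssim1/t_{\min F},\quad|U(z)|\le d\|z\|_\alpha,\quad|U(z)|\lesssim t_{\max F}\|z\|_\beta.\tag{9}$$
Apply this on $F_i$, with $a=a_i/\lambda_i$ and a norming $w$, to obtain a vector $f_i$ and a functional $U_i$. Apply it on $G_i$, with $w=v1_{G_i}/\nu_i$ and a norming $a$, to obtain $g_i$ and $V_i$.

Let $\rho=Md^2$, where $M\ge2$ is a large constant. Split the indices into $O(\log\rho)$ residue classes so that, within each class and after renumbering,
$$t_{\min W_{i+1}}\ge\rho^2t_{\max W_i}.$$
We work in one class. Suppose $\|z_j\|_\alpha\le A$ and $\|z_j\|_\beta\le A/t_{\min W_j}$ for all $j$. Using the third estimate in (9) for $j<i$ and the fourth for $j>i$, we obtain
$$\sum_{j\ne i}\rho^j\big(|U_i(z_j)|+|V_i(z_j)|\big)\lesssim Ad\rho^{i-1}.\tag{10}$$

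Put $f=\sum\rho^jf_j$, $g=\sum\rho^jg_j$ and $s_i=t_{\max F_i}$. For large $M$, (10) gives $|U_i(f)|\ge c\rho^i/2$. By (9), it follows that $K(s_i,f)\gtrsim\rho^i/d$. Since $\rho^i$ increases and $\rho^i/s_i$ decreases geometrically,
$$K(t,g)\lesssim\sum_i\rho^i\min(1,t/s_i)\lesssim\max_i\rho^i\min(1,t/s_i)\lesssim dK(t,f).$$
Thus $Sf=g$ for an operator $S$ of norm $\lesssim d$ on both spaces.

Apply (10) to $z_j=Sf_j-g_j$, noting that $\sum\rho^jz_j=0$. We get $|V_i(Sf_i-g_i)|\lesssim d^2/\rho$. For large $M$, this gives $\operatorname{Re}V_i(Sf_i)\ge c/2$. Averaging over independent signs $\delta_i$,
$$\frac c2\sum\lambda_i\nu_i\le\operatorname{Re}\,\mathbb E\Big(\sum_i\delta_i\nu_iV_i\Big)\Big(S\sum_j\delta_j\lambda_jf_j\Big).$$
The functional on the right is dominated by $\sum v(k)K_k$, so it has norm at most $d$ on $X_\theta$. Also $\|\sum\delta_j\lambda_jf_j\|_\theta\le|\sum a_j|_\theta$. Each class therefore contributes $\lesssim d^2|\sum a_j|_\theta$. Since $\log\rho\lesssim d$, (8) follows. ∎

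## 5. Calderón couples in a complex scale

We use the following result of Kalton [11, Lemma 4.4]. If an exponentially separated couple of Köthe sequence spaces has (SP), then it is a uniform Calderón couple, and for nonnegative sequences the operator can be chosen to be a positive matrix. For finite sets we repeat his argument in short form, to record the constant.

**Lemma 5.1.** *If $I\subset\Gamma$ is finite, then $(E_\alpha(I),E_\beta(I))$ is a uniform Calderón couple with constant $\lesssim\sigma(I)$.*

*Proof.* By (4), the K-functional of a sequence $a$ at $t_k$ is equivalent to $|a1_{\le k}|_\alpha+t_k|a1_{\ge k}|_\beta$. Suppose $a,b\ge0$ and the K-functional of $a$ dominates that of $b$. For each $k$ we then have
$$|b1_{\le k}|_\alpha\lesssim|a1_{\le k}|_\alpha\quad\text{or}\quad|b1_{\ge k}|_\beta\lesssim|a1_{\ge k}|_\beta.$$
Split $b$ into two parts accordingly. By symmetry and scaling, it suffices to treat the case where $|b1_{\le k}|_\alpha\le|a1_{\le k}|_\alpha$ for all $k$.

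Let $m_0=-\infty$, and let $m_1$ be the first point of $\operatorname{supp}a$. Given $m_i$, put $n_i=|a1_{\le m_i}|_\alpha$. Let $m_{i+1}$ be the first $k$ with $|a1_{\le k}|_\alpha>2n_i$, or $\infty$ if there is none. Then
$$|a1_{(m_{i-1},m_i]}|_\alpha\ge n_i/2,\qquad|b1_{(m_i,m_{i+1})}|_\alpha\le2n_i,\qquad|b1_{\{m_i\}}|_\alpha\le n_i.$$
Two operators of the form (7), one for each parity of $i$, produce from $a$ the part of $b$ away from the points $m_i$.

If $|a1_{\{m_i\}}|_\alpha\ge n_i/4$, then $b(m_i)\le4a(m_i)$, and a diagonal operator produces these coordinates. Otherwise $|a1_{(m_{i-1},m_i)}|_\alpha\ge n_i/4$, and one more operator of the form (7) produces the remaining coordinates. Each of the four operators has norm at most $4\sigma(I)$. ∎

**Theorem 5.2.** *Let $(A_0,A_1)$ be any Banach couple, and let $0<\alpha<\beta<1$.*

*(a) If $(X_\alpha,X_\beta)$ is a uniform Calderón couple with constant $\kappa$, there is $C=C(\alpha,\beta,\kappa)$ such that*
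$$D(I),\ \sigma(I)\le C^{1+\log^*|I|}\qquad\text{for every finite }I\subset\Gamma.$$

*(b) Conversely, suppose $x$ and $y$ live on a finite set $I\subset\Gamma$, and $K(t,y)\le K(t,x)$ for all $t$. Then $y=Tx$ for an operator of norm at most $C(\alpha,\beta)D(I)^2\sigma(I)$ on $X_\alpha$ and $X_\beta$.*

*(c) Suppose the unit balls of $X_\alpha$ and $X_\beta$ are closed in $A_0+A_1$, as they are when both spaces are reflexive. If $D(I)$ and $\sigma(I)$ are bounded over finite $I\subset\Gamma$, then $(X_\alpha,X_\beta)$ is a uniform Calderón couple.*

*Proof.* Part (a) follows from Theorem 3.2 and Proposition 4.1.

We prove (b) and (c) together, taking $I=\Gamma$ in (c). In that case $D(\Gamma)$ and $\sigma(\Gamma)$ are finite, and every element lives on $I$ by Lemma 2.2. We may assume $x,y\ne0$.

Write $x=\sum_{k\in I}x_k$ with $J_k(x_k)\le C_0K_k(x)$. Choose functionals with $|u_k|\le K_k$ and $u_k(x)=K_k(x)$, and define
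$$Q_xz=(u_k(z))_{k\in I},\qquad S_xa=\sum_{k\in I}\frac{a(k)}{K_k(x)}x_k.$$
For $\theta=\alpha,\beta$, the map $Q_x:X_\theta\to E_\theta(I)$ has norm at most $D(I)$, and $S_x:E_\theta(I)\to X_\theta$ has norm at most $C_0$. For infinite $I$, the series converges in $A_0+A_1$ by (1) and (4), and the bound follows because the unit balls are closed. Moreover $S_xQ_xx=x$. Define $Q_y$ and $S_y$ in the same way.

In the sequence couple, the K-functional of $Q_yy$ is at most $C_0D(I)$ times that of $Q_xx$. So $RQ_xx=Q_yy$ for an operator $R$ on that couple. For finite $I$, Lemma 5.1 bounds its norm by a multiple of $D(I)\sigma(I)$. For infinite $I$, Kalton's result gives a bound independent of $x$ and $y$. Take $T=S_yRQ_x$. ∎

On sparse sets of scales the iterated logarithm disappears, and the parameters can be identified.

**Corollary 5.3.** *Suppose $(X_\alpha,X_\beta)$ is a uniform Calderón couple and $\Gamma$ is infinite. Then there are $p,q\in[1,\infty]$, a constant $C$ and a strictly monotone sequence $(k_n)$ in $\Gamma$ with the following property. If $I\subset\{k_n:n\ge N\}$ and $|I|\le N$, then $D(I)\le C$. Moreover, the norms of $E_\alpha(I)$ and $E_\beta(I)$ are $C$-equivalent to*
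$$\big\|(2^{-k\alpha}a(k))\big\|_{\ell_p}\qquad\text{and}\qquad\big\|(2^{-k\beta}a(k))\big\|_{\ell_q},$$
*respectively.*

*Proof.* Choose $(k_n)$ with $|k_{n+1}-k_n|>2\log^2n$. On the sets in question, Proposition 3.1 with $n=1$ bounds $D(I)$, and Proposition 4.1 then bounds $\sigma(I)$.

Pass to a subsequence along which the normalized unit vectors generate spreading models in both lattices [3]. We may arrange that, on these sets $I$, each norm is $2$-equivalent to that of its model. Each model has an unconditional spreading basis and inherits a one-sided shift inequality.

As in [11, Proposition 2.3], spread a normalized block basis and interlace it with unit vectors, first on one side and then on the other. This shows that it is equivalent to the basis. By Zippin's theorem [17], a normalized basis with this property is equivalent to that of $c_0$ or some $\ell_p$. Now apply (4) to the unit vectors. ∎

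## 6. The iterated logarithm

We show that the growth in Theorem 3.2 occurs. The construction uses the logarithmic twisting of Kalton and Peck [12] once at each level of a tree.

**Theorem 6.1.** *For each $0<\alpha<1$ there is a Banach couple with the following properties. For $\alpha\le\theta<1$, the space $X_\theta$ is, up to an equivalent norm, a weighted $\ell_2$-space on a fixed countable set. Hence $(X_\alpha,X_\beta)$ is a uniform Calderón couple for every $\beta\in(\alpha,1)$. Nevertheless, for some $c>0$,*
$$D(N)\ge c\,2^{\log^*N}\qquad(N\ge1).$$

*Proof.* Put $n_1=M_1=2$, and for $j\ge1$ define
$$\varepsilon_j=\frac1{136\cdot2^{j+n_j}},\qquad\delta_j=e^{-1/\varepsilon_j},\qquad M_{j+1}=\lceil(16/\delta_j)^2\rceil,\qquad n_{j+1}=n_jM_{j+1}.$$
For large $j$ we have $\log\log\log n_{j+1}\le n_j$. Thus $\log^*n_\ell\le3\ell+O(1)$.

Let $\tau_j(r)$ equal $0$ for $r\le\delta_j$, equal $1+\varepsilon_j\ln r$ for $\delta_j\le r\le1$, and equal $1$ for $r\ge1$. Then
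$$rs\,|\tau_j(r)-\tau_j(s)|\le\varepsilon_j(r^2+s^2)\qquad(r,s\ge0).\tag{11}$$

*The couple.* Fix $\ell$. Take a rooted tree with leaves at level $0$ and root at level $\ell$, in which each vertex of level $j\ge1$ has $M_j$ children. Number the leaves $1,\dots,N$, where $N=n_\ell$, so that the leaves below each vertex are consecutive. Let $k(v)$ be the largest number of a leaf at or below $v$.

For a vector $w$ indexed by the vertices, put
$$(W_zw)_v=2^{(\alpha-z)k(v)}w_v,\qquad\|w\|_{H_\theta}=\|W_\theta w\|_2.$$
Let $(Pw)_v=0$ at the leaves, and at level $j\ge1$ let
$$(Pw)_v=8M_j^{-1/2}\sum_{v'\text{ child of }v}w_{v'}.$$
For $\theta\ge\alpha$, the weight of a parent does not exceed that of its children. So $\|P\|_{H_\theta}\le8$.

For a vector $a$, let $r_v$ be its $\ell_2$-norm on the strict descendants of $v$. Let $\xi=\xi(a)$ be the diagonal matrix with entries $\tau_j(r_v)$ at level $j\ge1$ and $0$ at the leaves.

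Suppose $\|a\|_2\le1$. Then at most $\delta_j^{-2}$ entries of $\xi$ at level $j$ are nonzero. The choice of $M_{j+1}$ gives $\|P\xi\|_{H_\theta}\le1/2$ for $\theta\ge\alpha$. Therefore
$$U_a:=(1-\xi P)^{-1}=1+\xi\sum_{m\ge0}(P\xi)^mP$$
has norm at most $17$ on these spaces.

Let $A_1=H_1$. Let the unit ball of $A_0$ be the closed absolutely convex hull of the vectors
$$U_aW_0^{-1}a,\qquad\|a\|_2\le1.\tag{12}$$
These vectors form a bounded set, and they span the space by triangularity. We claim that
$$153^{-1}\|w\|_{H_\theta}\le\|w\|_\theta\le153\|w\|_{H_\theta}\qquad(\alpha\le\theta<1).\tag{13}$$

*The upper estimate.* Let $\|w\|_{H_\theta}\le1/9$. The equation
$$a=W_\theta(w-\xi(a)Pw)$$
can be solved recursively from the leaves, because $\xi(a)_v$ depends only on the strict descendants of $v$. The solution satisfies $\|a\|_2\le1$.

The analytic function $F(z)=U_aW_z^{-1}a$ has $F(\theta)=w$. Since $\xi(a)$ depends only on $|a|$, the values of $F$ on $\operatorname{Re}z=0$ are of the form (12). On $\operatorname{Re}z=1$ they have $A_1$-norm at most $17$. Hence $\|w\|_\theta\le17$.

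*The lower estimate.* For a vector $\psi$, let $\eta=\eta(\psi)$ be diagonal, with entries $\tau_j(|\psi_v|)$ at level $j\ge1$ and $0$ at the leaves. For $\|\psi\|_2\le1$, define with the bilinear pairing
$$\Phi_z(w)=\langle\psi,W_z(1-\eta P)w\rangle.$$
On $\operatorname{Re}z=1$, this functional has norm at most $9$ on $A_1$.

If $w$ is of the form (12), then
$$(1-\eta P)w=W_0^{-1}a+(\xi-\eta)Pw.$$
The matrix $PU_a$ has norm at most $136$ on $H_\alpha=\ell_2$. Its row at a vertex $v$ of level $j$ involves only strict descendants $v'$, and these satisfy $k(v')\ge k(v)-n_j$. Thus
$$2^{\alpha k(v)}|(Pw)_v|\le136\cdot2^{n_j}r_v=2^{-j}r_v/\varepsilon_j.$$
By (11), on $\operatorname{Re}z=0$ we have
$$|\Phi_z(w)|\le1+\sum_{j\ge1}2^{-j}\sum_{v\text{ of level }j}(r_v^2+|\psi_v|^2)\le3.$$
The three lines theorem now gives $|\Phi_\theta(w)|\le9\|w\|_\theta$ for every $w$.

Put $P_\theta=W_\theta PW_\theta^{-1}$. Its entries are nonnegative and do not exceed those of $P$. Given $\varphi$ with $\|\varphi\|_2\le1/17$, solve
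$$\psi=\varphi+P_\theta^{\mathsf T}\eta(\psi)\psi$$
recursively from the root.

We check that $|\eta_v\psi_v|\le2|\varphi_v|$ at every vertex. This is clear at the root and at the leaves. If it holds at the parent of a vertex $v$ of level $j\ge1$, then
$$|\psi_v-\varphi_v|\le8M_{j+1}^{-1/2}\le\delta_j/2.$$
If $\eta_v\ne0$, then $|\psi_v|>\delta_j$, and so $|\psi_v|\le2|\varphi_v|$.

It follows that $\|\psi\|_2\le17\|\varphi\|_2\le1$. Also $\Phi_\theta(w)=\langle\varphi,W_\theta w\rangle$. Taking the supremum over $\varphi$ completes the proof of (13).

*The growth of $D$.* For a leaf $n$, take $a=e_n$ in (12). Then $\xi=1$ at all ancestors of $n$, so the resulting vector is
$$y_n=2^{-\alpha n}(1-P)^{-1}e_n.$$
The bound on $U_a$ gives $J_n(y_n)\le17$.

The functional $w\mapsto2^{\alpha n}w_n$ has norm at most $1$ on $A_0$ and at most $2^n$ on $A_1$. Therefore $K_n(w)\ge2^{\alpha n}|w_n|$ for every $w$. In particular $\omega_n\ge1/17$, so $n\in\Gamma$.

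Let $x=\sum_{n=1}^Ne_n$. Then $K_n(x)\ge2^{\alpha n}$ and $\|x\|_\alpha\le153\sqrt N$. On the other hand, the root coordinate of
$$y=\sum_{n=1}^N2^{\alpha n}y_n=(1-P)^{-1}x$$
is $\prod_{j\le\ell}8M_j^{1/2}=8^\ell\sqrt N$. By (13),
$$D(\{1,\dots,n_\ell\})\ge\frac{8^\ell}{17\cdot153^2}.$$

Finally, take the $\ell_2$-sum of these couples over $\ell$. Complex interpolation commutes with this sum, so (13) persists. Couples of weighted $\ell_2$-spaces are uniform Calderón couples [16]. Each summand is contractively complemented, so the lower bounds for $D$ persist too. If $n_\ell\le N<n_{\ell+1}$, then $\log^*N\le3\ell+O(1)$, and the theorem follows. ∎

**Remark.** The vectors $x,y$ in the last step satisfy $K_m(y)\lesssim K_m(x)$ for all $m$, by (1). They also satisfy $J_1(y)\lesssim2^NK_1(y)$. Thus Corollary 3.3 is sharp as well, apart from the value of $C$. In particular, $X_\alpha$ differs from $(A_0,A_1)_{\alpha,2}$ in this example.

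The Hilbert couple in Theorem 6.1 does arise exactly from the real method, applied to a different ambient couple. We do not know whether this is always possible.

**Problem.** Is every uniform Calderón couple inside a complex scale exactly a couple of real interpolation spaces of some Banach couple, with exponentially separated parameters?

## References

1. J. Bergh and J. Löfström, *Interpolation Spaces. An Introduction*, Springer, Berlin, 1976.
2. Yu. A. Brudnyi and N. Ya. Krugljak, *Interpolation Functors and Interpolation Spaces I*, North-Holland, Amsterdam, 1991.
3. A. Brunel and L. Sucheston, On B-convex Banach spaces, Math. Systems Theory 7 (1974) 294–299.
4. A. P. Calderón, Intermediate spaces and interpolation, the complex method, Studia Math. 24 (1964) 113–190.
5. A. P. Calderón, Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz, Studia Math. 26 (1966) 273–299.
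6. M. Cwikel, Monotonicity properties of interpolation spaces, Ark. Mat. 14 (1976) 213–236.
7. M. Cwikel, Complex interpolation spaces, a discrete definition and reiteration, Indiana Univ. Math. J. 27 (1978) 1005–1009.
8. M. Cwikel, Monotonicity properties of interpolation spaces II, Ark. Mat. 19 (1981) 123–136.
9. M. Cwikel, P. G. Nilsson and G. Schechtman, Interpolation of weighted Banach lattices. A characterization of relatively decomposable Banach lattices, Mem. Amer. Math. Soc. 165 (2003), no. 787.
10. V. I. Dmitriev and V. I. Ovchinnikov, On interpolation in real method spaces, Dokl. Akad. Nauk SSSR 246 (1979) 794–797.
11. N. J. Kalton, Calderón couples of rearrangement invariant spaces, Studia Math. 106 (1993) 233–277; arXiv:math/9209217.
12. N. J. Kalton and N. T. Peck, Twisted sums of sequence spaces and the three space problem, Trans. Amer. Math. Soc. 255 (1979) 1–30.
13. M. Mastyło and V. I. Ovchinnikov, On the relation between complex and real methods of interpolation, Studia Math. 125 (1997) 201–218.
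14. B. S. Mityagin, An interpolation theorem for modular spaces, Mat. Sbornik 66 (1965) 473–482.
15. P. Nilsson, Interpolation of Calderón and Ovčinnikov pairs, Ann. Mat. Pura Appl. 134 (1983) 201–232.
16. G. Sparr, Interpolation of weighted $L_p$-spaces, Studia Math. 62 (1978) 229–271.
17. M. Zippin, On perfectly homogeneous bases in Banach spaces, Israel J. Math. 4 (1966) 265–272.
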